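\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}

\title{Flavon-Free Flipped SU(5) from Orbifold SO(10)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a flipped $SU(5)$ model from a five-dimensional $SO(10)$ orbifold
in which bulk masses are the only source of flavor hierarchy. It has no flavons
and no family symmetry. We give a closed-form solution that reproduces the
quark and lepton masses and mixings, including the top quark mass, with all
singular values of the brane coupling matrices between $1/2$ and $2$. We sum
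the one-loop Kaluza-Klein thresholds in the presence of both bulk and brane
masses, and show that the nine wave function profiles enter gauge coupling
unification only through the three Yukawa determinants. For a nearly strongly
coupled bulk, the resulting sum rules place the compactification and flipped
$SU(5)$ breaking scales at a few times $10^{15}$ GeV. A family-independent
$Z_4^R\times Z_2$ symmetry forbids the $\mu$-term, proton decay at dimensions
four and five, and dimension-six proton decay by tree-level exchange of any
$SO(10)$ gauge boson.
\end{abstract}

\section{Introduction}

Supersymmetric Grand Unified Theories (GUTs) based on $SU(5)$~\cite{su5} or
$SO(10)$~\cite{so10} account for the quantum numbers of the Standard Model (SM)
fermions and for the relative strengths of the gauge interactions. A realistic
GUT must also split the Higgs doublets from the triplets, keep the proton
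long-lived, and explain why quarks and leptons have such different masses and
mixings.

Flipped $SU(5)$~\cite{flipped} achieves the splitting through the missing
partner mechanism, but it has two independent gauge couplings. Following the
orbifold GUT constructions of~\cite{orbifold,HN}, Barr and Dorsner unified
these couplings in five-dimensional $SO(10)$ while retaining the
mechanism~\cite{BD,Dorsner}. In five dimensions one may also hope to obtain the
fermion mass hierarchies from bulk mass terms~\cite{HMR}. Balazs, Kang, Li,
Wang and Yang~\cite{BKLWY} studied this possibility and found the wave function
profiles insufficient in flipped $SU(5)$. Besides nine bulk masses, their model
uses a $Z_3$ family symmetry and nine Froggatt-Nielsen~\cite{FN} flavons, whose
vacuum expectation values (VEVs) range from $1$ to $(0.22)^{12}$ in units of the
cutoff. The top Yukawa coupling then carries a profile factor $(0.22)^9$.

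In four dimensions, Shafi and Tavartkiladze~\cite{ST} improved the flavor
structure of flipped $SU(5)$ by adding three ${\bf 5}+\bar{\bf 5}$ pairs which
supply the light lepton doublets and down-type antiquarks. We borrow this idea
and their charged fermion Yukawa operators. Their model has a $U(1)$ family
symmetry with a flavon, assumes a small vector-like mass, and leaves the
extension to $SO(10)$ open. Barr~\cite{Barr} showed that the same extra fields
can rotate away gauge-mediated proton decay, and noted that this fails when the
model is embedded in four-dimensional $SO(10)$.

Flavon-free five-dimensional $SO(10)$ models with other breaking patterns are
known~\cite{KL,FPV1,FPV2}. The fitted models~\cite{FPV1,FPV2} have fewer
profile parameters than ours, but they need either large Higgs representations
or a fine-tuned doublet mass matrix. In~\cite{FPV2} the fit also requires large
$\tan\beta$, and the symmetry breaking scales are identified with the usual GUT
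scale by assumption. Factorized flavor hierarchies in $SU(5)$ and $SO(10)$ were
recently analyzed in general terms in~\cite{CH}.

In this paper we give an orbifold $SO(10)$ model with a flipped $SU(5)$ brane
which has the following properties.
\begin{itemize}
\item[(i)] It has nine bulk masses for matter, as in~\cite{BKLWY}, and no
flavons or family symmetry. It reproduces the fermion masses and mixings with
brane couplings whose singular values lie within a factor of two of unity. Its
massless spectrum is that of the Minimal Supersymmetric Standard Model (MSSM),
without tuning.
\item[(ii)] Gauge coupling unification reduces to two sum rules,
Eqs.~(\ref{rule1}) and (\ref{rule2}), in which the profiles are replaced by
measured Yukawa determinants.
\item[(iii)] No $SO(10)$ gauge boson or Kaluza-Klein (KK) excitation of one
generates a dimension-six proton decay operator at tree level. This holds for
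arbitrary brane operators consistent with the symmetries, and overcomes the
obstacle noted in~\cite{Barr}.
\end{itemize}
To our knowledge, no earlier flipped $SU(5)$ orbifold has property (i), and no
earlier $SO(10)$ model combines all three. We do not construct a supersymmetry
(SUSY) breaking sector.

The plan of the paper is the following. In Section~\ref{sec:flipped} we review
flipped $SU(5)$ and quantify its flavor problem. In Section~\ref{sec:orbifold}
we define the orbifold model. In Section~\ref{sec:flavor} we solve for the
fermion masses and mixings. In Section~\ref{sec:unif} we derive the sum rules.
Section~\ref{sec:proton} treats proton decay, and we conclude in
Section~\ref{sec:concl}.

\section{Flipped $SU(5)$ Model}
\label{sec:flipped}

The gauge group is $SU(5)\times U(1)_X$. The hypercharge is
$Q_Y=(Q_X-Q_{Y'})/5$, where
$Q_{Y'}={\rm diag}(-\frac13,-\frac13,-\frac13,\frac12,\frac12)$ is an $SU(5)$
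generator. In the standard assignment one family consists of
\begin{equation}
F={\bf 10}_1=(Q,D^c,N^c),\qquad \bar f=\bar{\bf 5}_{-3}=(U^c,L),\qquad
l^c={\bf 1}_5=E^c .
\label{standard}
\end{equation}
The Higgs fields are $H={\bf 10}_1$, $\Hb=\overline{\bf 10}_{-1}$,
$h={\bf 5}_{-2}$, $\bar h=\bar{\bf 5}_2$ and a singlet $S$, with
\begin{equation}
W_H=\la HHh+\bar\la\,\Hb\,\Hb\bar h+S(\Hb H-v^2).
\label{WH}
\end{equation}
The SM singlets in $H$ and $\Hb$ acquire the VEV $v$. The gauge bosons in
$({\bf 3},{\bf 2})_{1/6}$ and its conjugate get the mass $gv$. The triplets in
$h$ and $\bar h$ pair with those in $H$ and $\Hb$, and we normalize the
couplings so that their masses are $\la v$ and $\bar\la v$. The doublets $H_d$
and $H_u$ stay massless.

As representative GUT-scale data at $\tan\beta=10$ we use
\begin{equation}
\begin{array}{lll}
y_t=0.48, & y_c/y_t=0.0025, & y_u/y_c=0.0020,\\
y_b=0.051, & y_s/y_b=0.019, & y_d/y_s=0.051,\\
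y_\tau=0.070, & y_\mu/y_\tau=0.059, & y_e/y_\mu=0.0048,\\
|V_{us}|=0.227,\quad & |V_{cb}|=0.037,\quad & |V_{ub}|=0.0033,
\end{array}
\label{data}
\end{equation}
with the CKM phase $1.14$, so that $|V_{td}|=0.0076$. These are the values
of~\cite{RS} as tabulated in~\cite{FPV2}, with $y_u/y_c$ and the phase updated
from~\cite{AHS}. We neglect their dependence on the superpartner and heavy
thresholds. The formulas below hold for any input values.

Let us first see how far the assignment (\ref{standard}) is from working without
flavons. If the Higgs fields live on a brane, then up to overall factors
\begin{equation}
Y_u=\ep_Fk_u\ep_f,\qquad Y_d=\ep_Fk_d\ep_F,\qquad Y_e=\ep_fk_e\ep_l,\qquad
m_\nu=\ep_f\kappa\,\ep_f .
\end{equation}
Here $\ep_F$, $\ep_f$ and $\ep_l$ are positive diagonal matrices of profiles,
with entries in increasing order. The matrices $k_{u,d,e}$ and $\kappa$ are
built from brane couplings. With $\|\cdot\|$ the largest singular value, define
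\begin{equation}
K_u=\|k_u\|\,\|k_u^{-1}\|,\qquad
K_d=\frac{1}{|(k_d)_{33}(k_d^{-1})_{11}|},\qquad
K_l=\max\left(\frac{\|k_e\|}{|(k_e)_{33}|},\frac{\|\kappa\|}{|\kappa_{33}|}\right).
\end{equation}
These numbers do not depend on the overall factors, and they are of order one
for generic matrices.

The up-type eigenvalues obey $y_u\ge\ep_{F1}\ep_{f1}/\|k_u^{-1}\|$ and
$y_t\le\ep_{F3}\ep_{f3}\|k_u\|$. The down-type eigenvalues obey
$y_b\ge|(Y_d)_{33}|$ and $1/y_d\ge|(Y_d^{-1})_{11}|$. Therefore
\begin{equation}
\frac{y_u}{y_t}\ge\frac{1}{K_u}\frac{\ep_{F1}\ep_{f1}}{\ep_{F3}\ep_{f3}},\qquad
\frac{y_d}{y_b}\le K_d\frac{\ep_{F1}^2}{\ep_{F3}^2}.
\label{quarkbounds}
\end{equation}
Now put $\eta=K_l\,\ep_{f1}/\ep_{f3}$, and let $n$ be the unit vector along
$\bar f_1$ in the flavor space of the lepton doublets. The first row of $Y_e$
has length at most $\eta y_\tau$, so the $\tau$ component of $n$ is at most
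$\eta$ in modulus. The first row of $m_\nu$ has length at most
$\eta\|m_\nu\|$. Hence the part of $n$ orthogonal to the lightest neutrino
$\nu_0$ has length at most $\eta/r$, where $r\le1$ is the ratio of the two
larger neutrino masses. The part of $\nu_0$ orthogonal to $n$ has the same
length, so the PMNS matrix satisfies $|U_{\tau0}|\le\eta+\eta/r$. Combining this
with Eq.~(\ref{quarkbounds}) gives
\begin{equation}
K_uK_l\sqrt{K_d}\;\ge\;\frac{r\,|U_{\tau0}|}{1+r}\,\frac{y_t}{y_u}
\sqrt{\frac{y_d}{y_b}}\;>\;200 .
\label{nogo}
\end{equation}
In the last step we used $r>0.16$ and $|U_{\tau0}|>0.25$, which hold for both
mass orderings~\cite{nufit}, and neglected their running.

Thus a large hierarchy remains in the brane couplings for every choice of bulk
masses. This makes quantitative the difficulty observed in~\cite{ST,BKLWY}. The
cause is that $Q$ shares its profile with $D^c$, and $U^c$ with $L$. We now
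separate these fields.

\section{Flipped $SU(5)$ from the Five-Dimensional $SO(10)$ Orbifold}
\label{sec:orbifold}

The orbifold $S^1/(Z_2\times Z_2')$ is the interval $0\le y\le\ell$, where
$\ell=\pi R/2$. We call its ends $O$ and $O'$, and write $M_c=1/R$ for the
compactification scale and $M_*$ for the cutoff. In $N=1$
superspace~\cite{AGW} the bulk vector multiplet is a pair $(V,\Sigma)$. A
hypermultiplet is a pair $(\Phi,\Phi^c)$ with superpotential
$\Phi^c(\partial_y+M-\Sigma/\sqrt2)\Phi$, where $M$ is a real kink mass.

For each family $i=1,2,3$ we introduce two ${\bf 16}$'s and one ${\bf 10}$. The
parities at $(O,O')$ are
\begin{equation}
\begin{aligned}
V({\bf 45})&={\bf 24}_0^{++}+{\bf 1}_0^{++}+{\bf 10}_{-4}^{+-}
             +\overline{\bf 10}_4^{\,+-},\\
\Psi_i({\bf 16})&={\bf 10}_1^{++}+\bar{\bf 5}_{-3}^{+-}+{\bf 1}_5^{+-},\\
\Psi'_i({\bf 16})&={\bf 10}_1^{+-}+\bar{\bf 5}_{-3}^{++}+{\bf 1}_5^{++},\\
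\Phi_i({\bf 10})&={\bf 5}_{-2}^{+-}+\bar{\bf 5}_2^{++}.
\end{aligned}
\label{parities}
\end{equation}
The partners $\Sigma$, $\Psi^c$, $\Psi'^c$ and $\Phi^c$ have the opposite
parities. The gauge symmetry is $SO(10)$ on $O$ and flipped $SU(5)$ on $O'$.
The zero modes are $F_i\subset\Psi_i$, $(\bar f_i,l^c_i)\subset\Psi'_i$ and
$\Tb_i=\bar{\bf 5}_2\subset\Phi_i$. Since $\bar f_i$ and $l_i^c$ come from one
hypermultiplet, they have the same profile. On $O'$ we place the Higgs fields
of Eq.~(\ref{WH}), three fields $T_i={\bf 5}_{-2}$, and three singlets $N_i$.

The gauge anomalies cancel on each brane. A hypermultiplet contributes half the
anomaly of those components which do not vanish there~\cite{anomaly}. On $O$
these form complete $SO(10)$ multiplets. On $O'$ the contributions of $\Psi_i$
and $\Psi_i'$ are opposite. The field $\Phi_i$ contributes half the anomaly of
two $\bar{\bf 5}_2$'s, which is cancelled by $T_i$.

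We impose two family-independent symmetries. The first is a $Z_4^R$ under which
the superpotential has charge $2$. The charges $q$ are given in
Table~\ref{tab:fields}. The fields $V$ and $\Sigma$ are neutral, and the two
halves of each hypermultiplet have equal charges.

\begin{table}[htb]
\caption{The zero modes and brane fields, their $Z_4^R$ charges, and the MSSM
fields which they contain. All of them are even under $\cP$.}
\label{tab:fields}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
 & $F_i$ & $\bar f_i$ & $l^c_i$ & $\Tb_i$ & $T_i$ & $N_i$ & $H,\Hb$
 & $h,\bar h$ & $S$\\ \hline
origin & $\Psi_i$ & $\Psi_i'$ & $\Psi_i'$ & $\Phi_i$ & $O'$ & $O'$ & $O'$
 & $O'$ & $O'$\\ \hline
$q$ & 3 & 1 & 1 & 1 & 3 & 1 & 0 & 2 & 2\\ \hline
light field & $Q$ & $U^c$ & $E^c$ & $D^c$ & $L$ & -- & -- & $H_d,H_u$ & --\\
\hline
\end{tabular}
\end{center}
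\end{table}

The second is a parity $\cP$. It equals the product of the two signs in
Eq.~(\ref{parities}) on bulk fields, and $+1$ on brane fields. On the bulk
fields it acts as $\exp(i\pi Q_X/4)$ times one phase for each hypermultiplet, so
it is automatically a symmetry of the bulk action. We require the brane terms
to respect it. Without $\cP$, a coupling $\Psi^cT\Hb$ would mix the lepton
doublets in $T$ with bulk states and make their profiles hierarchical.

There is no quadratic or cubic superpotential on $O$. The only gauge-invariant
bilinear, $\Phi_i\Phi_j$, is odd under $\cP$, and every trilinear has odd $q$.
On $O'$ the leading operators which give masses and Yukawa couplings to the
fields of Table~\ref{tab:fields} are
\begin{equation}
\begin{aligned}
W=\;&W_H+\la_DFTH+\la_L\bar f\,\Tb H+\frac{\la_N}{M_*}(F\Hb)(F\Hb)
 +\frac12m_Nk_NNN\\
&+k_uF\bar f\bar h+\frac{k_d}{M_*}F\Tb h\Hb+\frac{k_e}{M_*}l^cTh\Hb
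 +k_\nu TN\bar h .
\end{aligned}
\label{W}
\end{equation}
Each bulk field is evaluated at $y=\ell$ and divided by $\sqrt{M_*}$. The
couplings of the matter fields are invertible $3\times3$ matrices, and $m_N$ is
a free mass scale. The terms $h\bar h$, $T\Tb$, $FFh$ and $\bar fl^ch$ have
$q=0$ and are forbidden. We set the Fayet-Iliopoulos term to zero, and in
explicit formulas we neglect brane kinetic terms for the bulk matter.

The VEVs of $H$ and $\Hb$ preserve both symmetries. To read off the spectrum,
combine $Z_4^R$ with the center of $SU(2)_L$. This gives a conserved charge
$\hat q$, equal to $q+2$ on weak doublets and to $q$ on weak singlets and
triplets. Modulo $4$,
\begin{equation}
\hat q(Q)=\hat q(U^c)=\hat q(D^c)=\hat q(L)=\hat q(E^c)=\hat q(N)=1,\qquad
\hat q(H_u)=\hat q(H_d)=0 .
\label{qhat}
\end{equation}
This is the $Z_4^R$ of the MSSM studied in~\cite{BGW,Lee}.\footnote{If gauged,
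it needs a Green-Schwarz axion~\cite{Lee}. Other R-symmetries for flipped
$SU(5)$ appear in~\cite{BKLWY,Rflipped}. The no-go theorems of~\cite{FRV} for
four-dimensional $SU(5)$ and $SO(10)$ do not apply to this orbifold.}

All other components of the matter multiplets in Table~\ref{tab:fields} have
$\hat q=3$. They cannot mix with the fields in Eq.~(\ref{qhat}), and they all
become massive. The coupling $\la_D$ pairs the antitriplet in $F$ with the
triplet in $T$. The coupling $\la_L$ pairs the doublets in $\bar f$ and $\Tb$.
The coupling $\la_N$ gives a mass to the singlet in $F$. Finally, $N$ has mass
of order $m_N$, and $S$ pairs with the uneaten singlet in $H$ and $\Hb$. The
massless spectrum is therefore exactly that of the MSSM.

The $\cP$-odd fields have no zero modes and are not exchanged at tree level
between light fields. The odd matter fields which do not vanish on $O'$ are
${\bf 5}_3+{\bf 1}_{-5}\subset\Psi^c$,
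$\overline{\bf 10}_{-1}\subset\Psi'^c$ and $\bar{\bf 5}_2\subset\Phi^c$. Their
only SM-charged vector-like pair consists of the color triplet and antitriplet
of charge $\mp\frac13$ in the last two. This pair gets a brane mass from
$\Psi'^c\Phi^c\Hb$, which we include in Section~\ref{sec:unif}. The lightest
odd state is stable and superheavy, and we assume that it is not produced after
inflation.

\section{The SM Fermion Masses and Mixings}
\label{sec:flavor}

A zero mode is proportional to $e^{-My}$. Its normalized value on $O'$, in units
of $\sqrt{M_*}$, is $\ep(M)$ with
\begin{equation}
\ep^2(M)=\frac{2M}{M_*\,(e^{2M\ell}-1)} .
\label{profile}
\end{equation}
This function decreases monotonically from $\infty$ to $0$, so each positive
$\ep$ corresponds to exactly one bulk mass. With $\xi=v/M_*$, the
superpotential (\ref{W}) gives
$QY_uU^cH_u+QY_dD^cH_d+E^cY_eLH_d$ and a see-saw mass matrix, where
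\begin{equation}
Y_u=\ep_Fk_u\ep_f,\qquad Y_d=\xi\,\ep_Fk_d\ep_{\Tb},\qquad
Y_e=\xi\,\ep_fk_e,\qquad m_\nu=-m_0\,k_\nu k_N^{-1}k_\nu^T .
\label{yukawas}
\end{equation}
Here $m_0=\langle H_u\rangle^2/m_N$. Higher-dimensional brane superpotential
terms only redefine the matrices $k$.

The lepton doublets carry no profile. For generic $k$ the lepton mixing angles
are therefore large, as in neutrino anarchy~\cite{anarchy}. The charged lepton
masses fix $\ep_f$, and the up-type masses then fix $\ep_F$. Since the CKM
angles scale as ratios of the $Q$ profiles~\cite{FN}, we obtain the
order-of-magnitude relation
\begin{equation}
|V_{ij}|\sim|V_{ji}|\sim\frac{\ep_{Fi}}{\ep_{Fj}}
\sim\frac{y_{u_i}/y_{u_j}}{y_{e_i}/y_{e_j}},\qquad i<j .
\label{CKMrel}
\end{equation}
The right-hand side is $0.417$, $0.0424$ and $0.0177$ for $ij=12$, $23$ and
$13$. The data are $|V_{us}|=0.227$, $|V_{cb}|=0.037$, $|V_{td}|=0.0076$ and
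$|V_{ub}|=0.0033$. The small quark mixing is thus a consequence of the $SO(10)$
embedding, which puts $U^c$ and $E^c$ in one hypermultiplet.

We now show that the remaining discrepancies are absorbed by couplings close to
unity. Let $D_u$, $D_d$ and $D_e$ be the diagonal matrices of Yukawa
eigenvalues, let $V$ and $U$ be the CKM and PMNS matrices with all their phases,
and let $\rho={\rm diag}(m_{\nu_i}/m_0)$. For any $\xi$, choose the bulk masses
so that
\begin{equation}
\ep_f=\xi^{-1}D_e,\qquad \ep_F=\xi\,D_uD_e^{-1},\qquad
\ep_{\Tb}=\xi^{-2}D_dD_eD_u^{-1},
\label{epssol}
\end{equation}
and take
\begin{equation}
k_u=k_e={\bf 1},\qquad k_d=\ep_F^{-1}V^*\ep_F,\qquad
k_\nu=iU^*\rho^{1/3},\qquad k_N=\rho^{-1/3}.
\label{ksol}
\end{equation}
Substitution in Eq.~(\ref{yukawas}) gives
\begin{equation}
Y_u=D_u,\qquad Y_d=V^*D_d,\qquad Y_e=D_e,\qquad
m_\nu=U^*{\rm diag}(m_{\nu_i})\,U^\dagger .
\end{equation}
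All masses, angles and phases are reproduced exactly.

It remains to bound the couplings. We have
$|(k_d)_{ij}|=|V_{ij}|\ep_{Fj}/\ep_{Fi}$ and
$|(k_d^{-1})_{ij}|=|V_{ji}|\ep_{Fj}/\ep_{Fi}$, independently of $\xi$. For the
data (\ref{data}), both are bounded entry by entry by
\begin{equation}
G=\begin{pmatrix}1&0.55&0.44\\0.10&1&0.88\\0.002&0.002&1\end{pmatrix}.
\end{equation}
The row sums of $GG^T$ are less than $2.98$, $3.71$ and $2.33$, so
$\|G\|<\sqrt{3.71}<2$. Hence $\|k_d\|<2$ and $\|k_d^{-1}\|<2$.

The singular values of $k_\nu$ and $k_N$ lie in $[\frac12,2]$ whenever
$m_0/8\le m_{\nu_i}\le8m_0$. For $m_N=2\times10^{15}$ GeV this covers every
spectrum with running masses between $2$ meV and $0.11$ eV. We will find that
this value of $m_N$ is about $v/2$, so the neutrinos need no new hierarchy. The
couplings $\la$, $\bar\la$, $\la_D$, $\la_L$ and $\la_N$ do not enter
Eq.~(\ref{yukawas}) and can be set to unity. Every dimensionless coupling matrix
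in Eq.~(\ref{W}) then has its singular values in $[\frac12,2]$, in contrast with
Eq.~(\ref{nogo}).

The zeros in Eq.~(\ref{ksol}) were chosen for convenience. The observables are
unchanged by unitary rotations of the five light multiplets. For example, $k_u$
becomes $(\ep_F^{-1}A\,\ep_F)(\ep_fB\,\ep_f^{-1})$ with $A$ and $B$ unitary. If
the rotation angles are of the order of the corresponding profile ratios, the
two factors fill the upper and lower triangles with entries of order one. As in
other profile models, there are more order-one couplings than observables, and
only the orders of magnitude are explained.

We still have to check that the bulk masses lie below the cutoff. A profile
$\ep\le1$ corresponds to $M\gtrsim-M_*/2$. Imposing this on the third family in
Eq.~(\ref{epssol}) gives
\begin{equation}
\sqrt{\frac{y_by_\tau}{y_t}}\le\xi\le\frac{y_\tau}{y_t},\qquad\mbox{that is,}
\qquad 0.086\le\xi\le0.146 .
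\label{window}
\end{equation}
The value of $\xi$ is determined by gauge coupling unification.

\section{Gauge Coupling Unification}
\label{sec:unif}

Let $B_a=8\pi^2/g_a^2$ for $a=Y,2,3$, where $g_Y^2=\frac35g_1^2$. We work with
\begin{equation}
\cA=B_Y+B_2-\frac83B_3,\qquad \cB=B_2-B_3 ,
\end{equation}
from which every $SO(10)$-symmetric contribution drops out. For an SM
representation with Dynkin indices $t_a$, where $t_Y={\rm Tr}\,Q_Y^2$, we define
$t_\cA$ and $t_\cB$ by the same combinations. They are listed in
Table~\ref{tab:indices}.

\begin{table}[htb]
\caption{The indices which enter $\cA$ and $\cB$.}
\label{tab:indices}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $Q$ & $U^c$ & $D^c$ & $L,H_u,H_d$ & $E^c$ & SM adjoint
 & $({\bf 3},{\bf 2})_{1/6}+{\rm c.c.}$\\ \hline
$t_\cA$ & $-1$ & $0$ & $-1$ & $1$ & $1$ & $-6$ & $-2$\\ \hline
$t_\cB$ & $\frac12$ & $-\frac12$ & $-\frac12$ & $\frac12$ & $0$ & $-1$ & $1$\\
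\hline
\end{tabular}
\end{center}
\end{table}

The one-loop coefficients of $(\cA,\cB)$ are $(\frac{67}3,\frac{23}6)$ in the SM
and $(20,4)$ in the MSSM. Above the superpartner scale $M_S$ and below all heavy
thresholds we can therefore write
\begin{equation}
\cA(\mu)=20\ln\frac{M_\cA}{\mu},\qquad \cB(\mu)=4\ln\frac{M_{23}}{\mu}.
\label{lowenergy}
\end{equation}
The couplings $(g_1,g_2,g_3)=(0.46123,\,0.65096,\,1.2123)$ at $M_Z$~\cite{AHS}
give $\cA(M_Z)=661.7$ and $\cB(M_Z)=132.6$. For $M_S=10$ TeV,
\begin{equation}
M_\cA=1.23\times10^{16}\ {\rm GeV},\qquad M_{23}=2.77\times10^{16}\ {\rm GeV}.
\end{equation}

KK thresholds were computed with kink masses in~\cite{CKS} and with brane Higgs
breaking in~\cite{KR,Dorsner}. The analysis in~\cite{BKLWY} assumes that all KK
modes are heavier than the flipped $SU(5)$ breaking scale. We cannot assume
this. For $M\ell\gg1$ a $(+,-)$ tower contains a state of mass $2Me^{-M\ell}$,
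and $gv$ will turn out to be comparable to $M_c$. We therefore sum over the
exact spectrum.

A supermultiplet has the one-loop coefficient $b=t$ if it is chiral, $b=-3t$ if
it is a massless vector, and $b=-2t$ if it is a massive vector. A massless
multiplet adds $b\ln(M_*/\mu)$ to $B_a(\mu)$. For a multiplet of mass $m\gg\mu$
we use $\frac b2\ln(1+M_*^2/m^2)$, which is the usual threshold with a smooth
cutoff. Another regulator would change only the local gauge kinetic terms.

Suppose that the nonzero masses of a tower are given by the zeros $p^2=-m_n^2$
of an entire function $\cN$ of $p^2$, with $\cN(0)\ne0$. All the functions below
have order at most $\frac12$ in $p^2$, so Hadamard's factorization theorem gives
\begin{equation}
\prod_n\left(1+\frac{M_*^2}{m_n^2}\right)=\frac{\cN(p=M_*)}{\cN(p=0)} .
\label{hadamard}
\end{equation}
For each bulk multiplet we subtract a reference spectrum in which all components
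have parity $(+,-)$ and no brane mass. This spectrum is $SO(10)$ symmetric, so
the subtraction does not affect $\cA$ or $\cB$. We neglect terms of order
$e^{-2M_*\ell}$.

Consider first the vector multiplet. The mode functions are $\cosh py$, and the
reference function is $\cosh p\ell$. The SM generators have a zero mode and
$\cN=\sinh(p\ell)/p$. For the generators broken by $H$ and $\Hb$, the condition
on $O'$ is $(\partial_y+g_5^2v^2)\cosh py=0$, where $g_5^2=g^2\ell$. Thus
$\cN=p\sinh p\ell+g_5^2v^2\cosh p\ell$. Equation~(\ref{hadamard}) gives
\begin{align}
\Delta B\,(\mbox{SM vector})&=t\left[-3\ln\frac{M_*}{\mu}+\ln M_*\ell\right],
\label{vec1}\\
\Delta B\,(\mbox{broken vector})&=t\left[-\ln\frac{M_*^2}{g^2v^2}+\ln M_*\ell
 -\ln\left(1+\frac{g_5^2v^2}{M_*}\right)\right].
\label{vec2}
\end{align}
No expansion in $gv/M_c$ has been made.

For a hypermultiplet, the mode functions $\phi$ and $\phi^c$ obey
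$(\partial_y+M)\phi=m\phi^c$ and $(-\partial_y+M)\phi^c=m\phi$, with
$\phi^c(0)=0$. Setting $\phi(0)=1$, we find $\phi(\ell)=C$ and
$\phi^c(\ell)=-mJ$, where
\begin{equation}
J=\frac{\sinh\omega\ell}{\omega},\qquad C=\cosh\omega\ell-MJ,\qquad
\omega^2=M^2+p^2=M^2-m^2 .
\end{equation}
The reference function is $C$. A $(+,+)$ component without brane mass has a zero
mode and $\cN=J$. The ratio ${\cal K}=M_*J/C$ satisfies
\begin{equation}
{\cal K}(0)=\frac{1}{\ep^2(M)},\qquad
\ln{\cal K}(M_*)={\rm arsinh}\frac{M}{M_*}.
\end{equation}
Each massive level contains two chiral multiplets, so
\begin{equation}
\Delta B\,(\mbox{light chiral})
=t\left[\ln\frac{M_*}{\mu}+\ln\ep^2+\ln{\cal K}(M_*)\right].
\label{chi1}
\end{equation}
A brane field is included by setting $C=M_*J=\ep=1$.

Next let $n$ fields of this type be paired with $n$ fields in the conjugate
representation, denoted by primes, through a brane mass matrix $\cM$ of order
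$v$. Up to phases, the conditions on $O'$ become $M_*\Phi^c=\cM\Phi'$ and
$M_*\Phi'^c=\cM^T\Phi$. They have a solution when
\begin{equation}
\cN=\det\begin{pmatrix}mM_*J&-\cM C'\\-\cM^\dagger C&mM_*J'\end{pmatrix}=0,
\end{equation}
where $C$, $J$, $C'$ and $J'$ are now diagonal matrices. After division by the
reference function $\det C\det C'$, this equals $(-1)^n|\det\cM|^2$ at $p=0$. At
$p=M_*$ it equals
$(-1)^nM_*^{2n}\det{\cal K}\det{\cal K}'\,[1+O(\xi^2)]$. Hence
\begin{equation}
\Delta B\,(\mbox{heavy pairs})=t\left[\ln\frac{M_*^{2n}}{|\det\cM|^2}
+\ln\det{\cal K}(M_*){\cal K}'(M_*)+O(\xi^2)\right],
\label{chi2}
\end{equation}
where $t$ is the index of one member of a pair. The exponentially small profiles
do not appear, although the lightest masses in the tower depend strongly on
them.

For the $\cP$-odd triplets the brane mass couples $\Phi^c$ to $\Psi'^c$. The
roles of $C$ and $mJ$ in the boundary conditions are then interchanged. The
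ratio of the determinant to the reference function is $1$ at $p=0$ and
$1+O(\xi^2)$ at $p=M_*$, so this mass contributes only at order $\xi^2$.

The terms $\ln{\cal K}(M_*)$, $\ln(1+g_5^2v^2/M_*)$ and $O(\xi^2)$ are
independent of $\ell$ and contain no large logarithm. We combine them with the
gauge kinetic terms on $O'$ into constants $\delta_\cA$ and $\delta_\cB$. We now
add Eqs.~(\ref{vec1}), (\ref{vec2}), (\ref{chi1}) and (\ref{chi2}) with the
indices of Table~\ref{tab:indices}. The brane masses are $\la v$, $\bar\la v$
and $\la_Dv$ for triplets, and $\la_Lv$ for doublets. The result is
\begin{align}
\cA(\mu)&=\delta_\cA+20\ln\frac{M_*}{\mu}-8\ln M_*\ell
+2\ln\left|\frac{\la\bar\la\det\la_D}{g^2\det\la_L}\right|
+2\ln\frac{\det\ep_L\det\ep_{E^c}}{\det\ep_Q\det\ep_{D^c}},
\label{A}\\
\cB(\mu)&=\delta_\cB+4\ln\frac{v}{\mu}
+\ln\left|\frac{g^2\la\bar\la\det\la_D}{\det\la_L}\right|
+\ln\frac{\det\ep_Q\det\ep_L}{\det\ep_{U^c}\det\ep_{D^c}} .
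\label{B}
\end{align}
As a check, take the standard assignment (\ref{standard}) and omit $T$ and
$\Tb$. Then $-\frac58\cA=2\pi(\alpha_5^{-1}-\alpha_X^{-1})$ at the matching
scale. With $Z=\ep^2$, Eq.~(\ref{A}) reproduces the five coefficients
$-\frac{25}2$, $5$, $\frac54$, $-\frac58$ and $-\frac58$ found in~\cite{BKLWY}
in the absence of ${\bf 10}+\overline{\bf 10}$ messengers.

In our model $\ep_Q=\ep_F$, $\ep_{U^c}=\ep_{E^c}=\ep_f$, $\ep_{D^c}=\ep_{\Tb}$
and $\ep_L={\bf 1}$. Let $\Delta_x=|\det Y_x|$ for $x=u,d,e$. For arbitrary
brane couplings, Eq.~(\ref{yukawas}) implies
\begin{equation}
\frac{\det\ep_f}{\det\ep_F\det\ep_{\Tb}}
=\frac{\Delta_e}{\Delta_d}\left|\frac{\det k_d}{\det k_e}\right|,\qquad
\frac{\det\ep_F}{\det\ep_f\det\ep_{\Tb}}
=\frac{\xi^{12}\Delta_u^2}{\Delta_d\Delta_e^3}
\left|\frac{\det k_d\,(\det k_e)^3}{(\det k_u)^2}\right| .
\end{equation}
This eliminates all nine profiles. Comparison with Eq.~(\ref{lowenergy}) gives
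the two sum rules\footnote{The first is an analogue of the known relation
between $\det Y_d/\det Y_e$ and the mixed anomalies of a $U(1)$ family
symmetry~\cite{BRN}.}
\begin{align}
M_c&=\frac\pi2\,M_\cA\,(M_*\ell)^{-3/5}
\left(\frac{\Delta_d}{c_\cA\Delta_e}\right)^{1/10},
\label{rule1}\\
\frac{v}{M_*}&=\left(\frac{M_{23}}{M_*}\right)^{1/4}
\left(\frac{\Delta_d\Delta_e^3}{c_\cB\Delta_u^2}\right)^{1/16}.
\label{rule2}
\end{align}
The unknown couplings appear only in
\begin{equation}
c_\cA=e^{\delta_\cA/2}\left|\frac{\la\bar\la\det\la_D\det k_d}
{g^2\det\la_L\det k_e}\right|,\qquad
c_\cB=e^{\delta_\cB}\left|\frac{g^2\la\bar\la\det\la_D\det k_d\,(\det k_e)^3}
{\det\la_L\,(\det k_u)^2}\right| ,
\end{equation}
which enter with the small powers $\frac1{10}$ and $\frac1{16}$.

As usual in orbifold GUTs~\cite{HN}, we assume that the bulk is close to strong
coupling at $M_*$, and that the brane kinetic terms are of one-loop size. We
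take $g^2=\frac12$ and $M_*\ell=30$, for which the bulk loop
parameter~\cite{CLP} is $8g_5^2M_*/12\pi^3\simeq0.3$. The solution (\ref{ksol})
has $|\det k_{u,d,e}|=1$. With unit $\la$'s and $\delta_\cA=\delta_\cB=0$ we then
have $c_\cA=2$ and $c_\cB=\frac12$. The data (\ref{data}) give
$\Delta_d/\Delta_e=0.426$ and $\Delta_d\Delta_e^3/\Delta_u^2=2.41\times10^{-16}$,
and therefore
\begin{equation}
M_c=2.2\times10^{15}\ {\rm GeV},\qquad M_*=4.1\times10^{16}\ {\rm GeV},\qquad
v=4.1\times10^{15}\ {\rm GeV},\qquad \xi=0.10 .
\label{scales}
\end{equation}

This value of $\xi$ lies inside the window (\ref{window}), which was not
imposed. The resulting profiles and bulk masses are shown in
Table~\ref{tab:masses}. All three profiles of the third family are close to
$0.7$, and every bulk mass satisfies $|M|<0.3M_*$. The smallness of $y_b$ and
$y_\tau$ relative to $y_t$ is accounted for by $\xi$.

\begin{table}[htb]
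\caption{The profiles from Eq.~(\ref{epssol}) at $\xi=0.10$, and the bulk masses
from Eq.~(\ref{profile}) at $M_*\ell=30$.}
\label{tab:masses}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|ccc|ccc|}
\hline
 & $\ep_1$ & $\ep_2$ & $\ep_3$ & $M_1\ell$ & $M_2\ell$ & $M_3\ell$\\ \hline
$\Psi\ (Q)$ & $0.0121$ & $0.0291$ & $0.69$ & $3.7$ & $2.7$ & $-7.1$\\
$\Psi'\ (U^c,E^c)$ & $1.98\times10^{-4}$ & $0.0413$ & $0.70$ & $8.2$ & $2.2$
 & $-7.4$\\
$\Phi\ (D^c)$ & $0.0408$ & $0.333$ & $0.74$ & $2.3$ & $-1.6$ & $-8.3$\\ \hline
\end{tabular}
\end{center}
\end{table}

The spectrum contains a vector-like lepton doublet of mass
$\ep_{f1}\ep_{\Tb1}v\simeq3\times10^{10}$ GeV and $\cP$-odd states near
$6\times10^{12}$ GeV. Their thresholds are included in Eqs.~(\ref{A}) and
(\ref{B}).

The numbers in Eq.~(\ref{scales}) are one-loop central values. Brane kinetic
terms, two-loop running and superpartner mass splittings all act as shifts of
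$\delta_\cA$ and $\delta_\cB$. A shift of $10$ in $\delta_\cA$ changes $M_c$ by
a factor $1.6$ and $\xi$ by $13\%$. A shift of $5$ in $\delta_\cB$ changes $\xi$
by a factor $1.4$.

\section{Proton Decay}
\label{sec:proton}

By Eq.~(\ref{qhat}), an operator with an odd number of light matter superfields
has odd $\hat q$. The superpotential terms $QQQL$, $U^cU^cD^cE^c$ and $H_uH_d$
have $\hat q=0$. All of these are forbidden to every order in $v/M_*$. When
$Z_4^R$ is broken to matter parity together with SUSY, a $\mu$-term of the order
of the gravitino mass can arise, while the dimension-five operators remain
negligible~\cite{Lee}.

Gauge boson exchange needs more care. The limit
$\tau(p\to e^+\pi^0)>2.4\times10^{34}$ years~\cite{SK} requires the coefficients
of the dimension-six operators to be below roughly $(10^{16}\ {\rm GeV})^{-2}$.
Unsuppressed exchange at the scales (\ref{scales}) would violate this limit.
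Splitting a family between two bulk multiplets removes the minimal couplings of
the gauge bosons broken by the orbifold~\cite{orbifold}, but brane operators can
restore such couplings~\cite{HMRp}. We now show that our symmetries exclude
them.

A baryon number violating four-fermion operator contains three quarks and one
lepton. If it arises from tree-level exchange of a gauge boson, one of the two
vertices must join a color triplet gauge boson to two light quarks. The triplets
in the ${\bf 45}$ are
\begin{equation}
({\bf 3},{\bf 2})_{-5/6},\qquad({\bf 3},{\bf 1})_{2/3},\qquad
({\bf 3},{\bf 2})_{1/6},
\end{equation}
and their conjugates. The first two lie in
${\bf 10}_{-4}+\overline{\bf 10}_4$ and are odd under $\cP$. All light fields
and all VEVs are even, so these bosons have no linear coupling to light fields.

The third is the flipped $SU(5)$ gauge boson. The only diquark with the required
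SM quantum numbers is $D^{c\dagger}Q$. This has $q=3-1=2$, both as a product of
superfields and as a product of fermions. The gauge boson, the VEVs and all
space-time derivatives have $q=0$, so the vertex is forbidden.

The argument uses only conserved charges, and these are the same for all levels
of a KK tower. It therefore holds for every KK mode and for arbitrary invariant
bulk and brane operators. The $SO(10)$ bosons which spoil the four-dimensional
construction of~\cite{Barr} here connect a light field only to a superheavy
$\cP$-odd field.

The proton is not stable, and we end with estimates of the remaining
contributions. The antitriplet in $H$ couples to $QL$ through $\la_D$ and to
$U^cD^c$ through $\la_L$. Integrating it out gives the K\"ahler operator
$(QL)(U^cD^c)^\dagger$. For the flavors which enter nucleon decay, its
coefficient is at most of order
\begin{equation}
\frac{\ep_{F2}\,\ep_{f1}\,\ep_{\Tb2}}{v^2}\simeq(3\times10^{18}\ {\rm GeV})^{-2},
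\end{equation}
which is negligible. The triplet in $\Hb$ couples to $QQ$ and $U^cE^c$ only at
order $\xi$, and gives a still smaller effect.

Contact operators at the cutoff are also allowed. The most important lies on
$O$, where the first family is localized. A K\"ahler term
$c\,\Psi\Psi\Psi'^\dagger\Psi'^\dagger/M_*^4$ there gives
$QQU^{c\dagger}E^{c\dagger}$ with the coefficient
\begin{equation}
c\,\frac{4M_{\Psi_1}M_{\Psi'_1}}{M_*^4}\simeq
c\,(1.1\times10^{17}\ {\rm GeV})^{-2}.
\end{equation}
This is consistent with the present limit for $|c|$ up to about $10^2$. The
constant $c$ is not calculable in the effective theory, so we do not predict the
lifetime.

\section{Conclusions}
\label{sec:concl}

We showed that the standard flipped $SU(5)$ assignment leaves a large hierarchy
in the brane couplings for any wave function profiles. We then constructed an
orbifold $SO(10)$ model which avoids this bound without flavons or a family
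symmetry. It reproduces the fermion masses and mixings with brane couplings
whose singular values lie between $1/2$ and $2$, and it relates the size of the
CKM angles to the up-type quark and charged lepton masses. The one-loop KK
thresholds reduce to two sum rules in the Yukawa determinants. These give
$M_c\simeq2\times10^{15}$ GeV and $v/M_*\simeq0.1$, which is the ratio needed by
the third family. Proton decay at dimensions four and five, and by tree-level
gauge boson exchange, is forbidden by symmetry. The origin of the bulk masses
and a flavor-safe mediation of SUSY breaking remain open.

\begin{thebibliography}{99}

\bibitem{su5} H.~Georgi and S.~L.~Glashow, Phys. Rev. Lett. {\bf 32} (1974) 438.

\bibitem{so10} H.~Georgi, AIP Conf. Proc. {\bf 23} (1975) 575;
H.~Fritzsch and P.~Minkowski, Annals Phys. {\bf 93} (1975) 193.

\bibitem{flipped} S.~M.~Barr, Phys. Lett. B {\bf 112} (1982) 219;
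J.~P.~Derendinger, J.~E.~Kim and D.~V.~Nanopoulos, Phys. Lett. B {\bf 139}
(1984) 170; I.~Antoniadis, J.~Ellis, J.~S.~Hagelin and D.~V.~Nanopoulos,
Phys. Lett. B {\bf 194} (1987) 231.

\bibitem{orbifold} Y.~Kawamura, hep-ph/0012125;
G.~Altarelli and F.~Feruglio, hep-ph/0102301;
L.~J.~Hall and Y.~Nomura, hep-ph/0103125.

\bibitem{HN} L.~J.~Hall and Y.~Nomura, hep-ph/0111068.

\bibitem{BD} S.~M.~Barr and I.~Dorsner, {\it Unifying flipped SU(5) in five
dimensions}, hep-ph/0205088.

\bibitem{Dorsner} I.~Dorsner, {\it Flipping SU(5) towards five dimensional
unification}, hep-ph/0310175.

\bibitem{HMR} A.~Hebecker and J.~March-Russell, hep-ph/0205143.

\bibitem{BKLWY} C.~Balazs, Z.~Kang, T.~Li, F.~Wang and J.~M.~Yang,
{\it Realistic flipped SU(5) from orbifold SO(10)}, arXiv:0911.1006.

\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl. Phys. B {\bf 147} (1979)
277.

\bibitem{ST} Q.~Shafi and Z.~Tavartkiladze, {\it Democratic approach to
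atmospheric and solar neutrino oscillations}, hep-ph/0208162.

\bibitem{Barr} S.~M.~Barr, {\it Rotating away proton decay in flipped
unification}, arXiv:1307.5770.

\bibitem{KL} R.~Kitano and T.~Li, hep-ph/0302073.

\bibitem{FPV1} F.~Feruglio, K.~M.~Patel and D.~Vicino, {\it Order and anarchy
hand in hand in 5D SO(10)}, arXiv:1407.2913.

\bibitem{FPV2} F.~Feruglio, K.~M.~Patel and D.~Vicino, {\it A realistic pattern
of fermion masses from a five-dimensional SO(10) model}, arXiv:1507.00669.

\bibitem{CH} J.~Carrasco-Martinez and L.~J.~Hall, {\it Maximal Abelian flavor
symmetries}, arXiv:2606.07799.

\bibitem{RS} G.~G.~Ross and M.~Serna, arXiv:0704.1248.

\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, arXiv:2510.01312.

\bibitem{nufit} I.~Esteban et al., arXiv:2410.05380.

\bibitem{AGW} N.~Arkani-Hamed, T.~Gregoire and J.~Wacker, hep-th/0101233.

\bibitem{anomaly} N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, hep-th/0103135;
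C.~A.~Scrucca, M.~Serone, L.~Silvestrini and F.~Zwirner, hep-th/0110073.

\bibitem{BGW} K.~S.~Babu, I.~Gogoladze and K.~Wang, hep-ph/0212245.

\bibitem{Lee} H.~M.~Lee, S.~Raby, M.~Ratz, G.~G.~Ross, R.~Schieren,
K.~Schmidt-Hoberg and P.~K.~S.~Vaudrevange, arXiv:1009.0905.

\bibitem{Rflipped} M.~Paraskevas and K.~Tamvakis, arXiv:1205.1391;
K.~Hamaguchi, S.~Hor and N.~Nagata, arXiv:2008.08940.

\bibitem{FRV} M.~Fallbacher, M.~Ratz and P.~K.~S.~Vaudrevange, arXiv:1109.4797;
M.-C.~Chen, X.-G.~Liu, M.~Ratz and A.~Stewart, arXiv:2611.20386.

\bibitem{anarchy} L.~J.~Hall, H.~Murayama and N.~Weiner, Phys. Rev. Lett.
{\bf 84} (2000) 2572.

\bibitem{CKS} K.~Choi, I.-W.~Kim and W.~Y.~Song, {\it Flavor hierarchy from
extra dimension and gauge threshold correction}, hep-ph/0307365.

\bibitem{KR} H.~D.~Kim and S.~Raby, hep-ph/0212348.

\bibitem{BRN} P.~Bin\'etruy and P.~Ramond, Phys. Lett. B {\bf 350} (1995) 49;
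Y.~Nir, hep-ph/9504312.

\bibitem{CLP} Z.~Chacko, M.~A.~Luty and E.~Pont\'on, hep-ph/9909248.

\bibitem{SK} A.~Takenaka et al. (Super-Kamiokande Collaboration),
arXiv:2010.16098.

\bibitem{HMRp} A.~Hebecker and J.~March-Russell, hep-ph/0204037.

\end{thebibliography}
\end{document}
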